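\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\leqi}{\precapprox}
\newcommand{\qi}{\approxeq}

\title[Heights and maps between relatively hyperbolic spaces]{Heights in horoballs and maps between relatively hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relatively hyperbolic space, Bowditch boundary, quasisymmetric embedding, Busemann function}
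\subjclass[2020]{20F65, 20F67, 30L10}

\begin{document}

\begin{abstract}
We give a short proof of the Mackay--Sisto correspondence between polynomially distorted embeddings of relatively hyperbolic spaces that are snowflakes on peripherals, and shadow-respecting quasisymmetric embeddings of their boundaries. Both kinds of map come from quasi-isometric embeddings of cusped spaces that rescale the height in each horoball. The proof uses nothing about relative hyperbolicity beyond the definition.

We also recover the characterisation of groups hyperbolic relative to virtually nilpotent subgroups by embeddings into truncated real hyperbolic spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By work of Paulin \cite{Pau} and Bonk--Schramm \cite{BS}, quasi-isometric embeddings between suitable Gromov hyperbolic spaces correspond to quasisymmetric embeddings between their boundaries. Mackay and Sisto \cite{MS} found the relative version of this correspondence. A relatively hyperbolic space $X$ sits inside a hyperbolic cusped space $Y$, obtained by attaching horoballs, and their two main theorems match a class of embeddings $X\to X'$ with a class of embeddings $\bdry Y\to\bdry Y'$.

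Our purpose is to give a simpler proof of these two theorems in their full generality; they are stated below as Theorems \ref{thm:out} and \ref{thm:in}. We also prove their principal application. Here a \emph{truncated real hyperbolic space} is what remains of some $\HH^n$, $n\geq 2$, after deleting disjoint open horoballs, and it carries its path metric.

\begin{theorem}[\cite{MS}]\label{thm:trunc}
For a finitely generated group $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ is hyperbolic relative to a collection of virtually nilpotent subgroups.
\item $G$ has a polynomially distorted embedding in a truncated real hyperbolic space.
\item $G$ has a subexponentially distorted embedding in a truncated real hyperbolic space.
\end{enumerate}
\end{theorem}

The main difficulty in the correspondence is that an embedding has no coarse inverse, so lower bounds on distances have to be carried from $X$ to $Y$ and back. In \cite{MS} this is done with the theory of transient points and peripheral projections \cite{DS,Hr,Si1,Si2}, a two-sided Morse lemma for transient sets, and the distance formula of \cite{Si2}. We replace all of these by one statement, Proposition \ref{prop:morse}: a subexponentially distorted path in $X$ passes near each point where the corresponding geodesic of $Y$ meets $X$. Its proof is a single subdivision of the path, into blocks whose lengths double as one moves away from the closest approach. Each of the two lower bounds then follows by summing along a geodesic of $Y$.

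The second simplification is to describe everything by the height $u_P$, the signed distance to a peripheral set $P$. We show that both classes of maps come from quasi-isometric embeddings $Y\to Y'$ that multiply the height in each horoball by a constant. On the boundary this amounts to taking logarithms (Lemma \ref{lem:dict}), and the same calculation serves in both directions. Such maps are easily composed, so the case analysis used in \cite{MS} to compose boundary maps is not needed either.

Theorems \ref{thm:out} and \ref{thm:in} thus rest only on basic hyperbolic geometry and on the correspondence for hyperbolic spaces, which is an input in \cite{MS} too. For Theorem \ref{thm:trunc} we use in addition the theorems of Dru\c tu and Gromov that are used there, and the Bonk--Schramm embedding theorem in place of Assouad's.

\begin{remark}[Earlier work]
The only previous proof we know in this generality is that of \cite{MS}. For quasi-isometries of groups, where a coarse inverse is available, the extension to cusped spaces is treated by Groff \cite{Gro} and Healy--Hruska \cite{HH}, and the boundary homeomorphisms are characterised in other ways by Pal--Sardar \cite{PS} and Sardar \cite{Sa}. The relative cross-ratio of \cite{PS} is essentially the height of a quasi-centre.

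Several ideas below are borrowed. The formula extending a map over a horoball is that of \cite{MS}, and goes back to \cite{CC,Sch}. Busemann functions, and the rescaling of the radial function called $v_P$ below, appear in \cite[\S6]{MS}. Proposition \ref{prop:morse} is a cusped version of a result in \cite[\S4]{MS}; see \cite{GP} for polynomial distortion. Our proof of it combines the halving argument of \cite[III.H.1.6]{BH} with the idea, familiar from Karlsson's lemma \cite{Ka}, of measuring from the closest point. Pulling back a chain of points is the usual way to show that quasiconvex subgroups are undistorted; for relative versions see \cite[\S10]{Hr} and \cite{MM}. Finally, Dahmani--Yaman \cite{DY} applied the Bonk--Schramm embedding theorem to cusped spaces.
\end{remark}

\subsection{Outline}
Section \ref{sec:results} has the definitions and the two main statements. Section \ref{sec:prelim} introduces heights and the maps that scale them. In Section \ref{sec:subexp} we prove the Morse lemma and then Theorem \ref{thm:trunc}, assuming Proposition \ref{prop:restrict}. Theorems \ref{thm:out} and \ref{thm:in} are proved in Sections \ref{sec:out} and \ref{sec:in}, which need only Subsection \ref{ssec:morse} from Section \ref{sec:subexp}.

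\subsection{Notation}
We write $A\lesssim B$ for $A\leq B+C$ and $A\leqi B$ for $A\leq CB+C$. The two-sided versions are $A\approx B$ and $A\qi B$. We write $A\asymp B$ for $B/C\leq A\leq CB$. A point is \emph{near} a point or a set if it lies within distance $C$ of it, and $N_K$ denotes a closed $K$-neighbourhood.

The constants $C$ depend only on the constants of the spaces and maps involved, and on those implicit in the hypothesis at hand. When boundary metrics occur, they may also depend on how far the map moves the basepoint from the basepoint of the target. They never depend on the points or peripheral sets considered. In particular all our proofs are quantitative.

\section{Statement of results}\label{sec:results}

The notions in this section are those of \cite{MS}.

\subsection{Cusped spaces}
Let $(X,d_X)$ be a proper geodesic space and $\cP$ a collection of uniformly coarsely connected subsets, the \emph{peripheral sets}. Put
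\[ \ell(x,y)=\log(1+d_X(x,y)). \]
For each $P\in\cP$ we are given a subset $\hat P\subset P$, a geodesic space $H_P\supset\hat P$ called a \emph{horoball}, and geodesic rays $\gamma_x$ in $H_P$ starting at the points $x\in\hat P$. We require, uniformly in $P$:
\begin{itemize}
\item[(H1)] each point of $P$ is near $\hat P$, and each point of $H_P$ is near some $\gamma_x$;
\item[(H2)] $d_X(x,y)\leq C\,d_{H_P}(x,y)$ for $x,y\in\hat P$ with $d_{H_P}(x,y)\leq1$;
\item[(H3)] $d_{H_P}(\gamma_x(s),\gamma_y(t))\approx 2\max\{\ell(x,y),s,t\}-s-t$.
\end{itemize}
All uniformly admissible horoballs in the sense of \cite{MS} have these properties: (H3) is the distance estimate required there, rewritten using $\log(d+e^M)\approx\max\{\log(1+d),M\}$ for $d,M\geq 0$.

\begin{definition}
The \emph{cusped space} $Y=\Cusp(X,\cP)$ is obtained by gluing each $H_P$ to $X$ along $\hat P$, and has the resulting path metric $d$. The pair $(X,\cP)$ is \emph{relatively hyperbolic} if $Y$ is a proper geodesic Gromov hyperbolic space.
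\end{definition}

A finitely generated group is hyperbolic relative to finitely many finitely generated subgroups if its Cayley graph is hyperbolic relative to their left cosets. This agrees with the other usual definitions, and the horoballs may be chosen equivariantly \cite{GM,Si1}.

Fix a basepoint $o\in X$ and a visual metric $\rho(b,c)\asymp e^{-\eps(b|c)}$ on $\bdry Y$, where $(\cdot|\cdot)$ is the Gromov product at $o$. The rays $\gamma_x$ of $H_P$ tend to a single \emph{parabolic point} $a_P\in\bdry Y$ (see Subsection \ref{ssec:heights}), and we set $r_P=e^{-\eps d(o,P)}$. We call $(X,\cP)$ \emph{visually complete} if every point of $Y$ is near all three sides of a geodesic triangle with vertices $o,b,c$, for some distinct $b,c\in\bdry Y$.

For a second space $(X',\cP')$ we write $Y',o',\rho',\eps'$, but keep the letters $d$ and $\ell$.

\subsection{Coarse maps}
Let $f\colon X\to X'$ be a map of metric spaces which is \emph{coarsely Lipschitz}, that is, $d_{X'}(fx,fy)\leqi d_X(x,y)$. It is \emph{subexponentially distorted} if $d_{X'}(fx,fy)\geq\tau(d_X(x,y))$ for a function $\tau$ with $\tau(t)/\log t\to\infty$; we may take $\tau$ non-decreasing. It is \emph{polynomially distorted} if for some $\alpha\in(0,1]$ we have $d_X(x,y)^\alpha\leqi d_{X'}(fx,fy)$, or equivalently
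\begin{equation}\label{eq:poly}
\alpha\,\ell(x,y)\lesssim\ell(fx,fy).
\end{equation}
The case $\alpha=1$ is that of a quasi-isometric embedding.

\begin{definition}\label{def:snow}
A polynomially distorted map $f$ between relatively hyperbolic spaces $(X,\cP)$ and $(X',\cP')$ is a \emph{snowflake on peripherals} if:
\begin{enumerate}
\item for each $P\in\cP$ there is $P'\in\cP'$ with all of $f(P)$ near $P'$;
\item for each $K$ there is $C$ such that each set $f^{-1}(N_K(Q))$, $Q\in\cP'$, has diameter at most $C$ or lies in $N_C(P)$ for some $P\in\cP$;
\item for each $P\in\cP$ there is $\lambda_P\in(0,1]$ with $d_{X'}(fx,fy)\qi d_X(x,y)^{\lambda_P}$ for $x,y\in P$; equivalently, $\ell(fx,fy)\approx\lambda_P\,\ell(x,y)$.
\end{enumerate}
Conditions (1) and (2) say that $f$ \emph{coarsely respects peripherals}.
\end{definition}

\subsection{Quasisymmetric maps}
An embedding $h$ is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $\rho(a,b)\leq t\rho(a,c)$ implies $\rho'(ha,hb)\leq\eta(t)\rho'(ha,hc)$.

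\begin{definition}\label{def:shadow}
A quasisymmetric embedding $h\colon\bdry Y\to\bdry Y'$ is \emph{shadow-respecting} if it sends each $a_P$ to a parabolic point $a_{P'}$, and there are $C$ and exponents $\mu_P>0$ such that for all $P\in\cP$ and $b,c\in\bdry Y$:
\begin{enumerate}
\item if $\rho(a_P,b)\leq r_P$ then $\rho'(a_{P'},hb)\leq Cr_{P'}$;
\item if $\rho(a_P,b)\geq r_P$ then $\rho'(a_{P'},hb)\geq r_{P'}/C$;
\item if $Q\in\cP'$ is not of the form $P'$ then $\rho'(a_Q,hb)\geq r_Q/C$;
\item if $\rho(a_P,b)^2/r_P\leq\rho(b,c)\leq\rho(a_P,b)\leq r_P$ then
\[ \frac{\rho'(hb,hc)}{r_{P'}}\asymp\Big(\frac{\rho(b,c)}{r_P}\Big)^{\mu_P}. \]
\end{enumerate}
It \emph{asymptotically $\mu$-snowflakes} if $\mu_P=\mu$ for all $P$.
\end{definition}

\subsection{The correspondence}

\begin{theorem}[\cite{MS}]\label{thm:out}
Let $f\colon(X,\cP)\to(X',\cP')$ be a snowflake on peripherals between relatively hyperbolic spaces, with every $P\in\cP$ unbounded.
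\begin{enumerate}
\item The map $f$ extends to a quasi-isometric embedding $f_\Cusp\colon Y\to Y'$, and $\bdry f_\Cusp$ is a shadow-respecting quasisymmetric embedding. Both statements are quantitative.
\item When $f$ is a quasi-isometric embedding, $\bdry f_\Cusp$ asymptotically $\frac{\eps'}{\eps}$-snowflakes.
\item If $g\colon(X',\cP')\to(X'',\cP'')$ satisfies the same hypotheses, then so does $gf$, the maps $(gf)_\Cusp$ and $g_\Cusp f_\Cusp$ are a bounded distance apart, and their boundary maps agree. The assignment $f\mapsto\bdry f_\Cusp$ is a functor.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{MS}]\label{thm:in}
Let $(X,\cP)$ and $(X',\cP')$ be visually complete relatively hyperbolic spaces, and let $h\colon\bdry Y\to\bdry Y'$ be a shadow-respecting quasisymmetric embedding.
\begin{enumerate}
\item There is a snowflake on peripherals $\hat h\colon X\to X'$ with $\bdry\hat h_\Cusp=h$, and it is unique up to bounded distance.
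\item When $h$ asymptotically $\frac{\eps'}{\eps}$-snowflakes, $\hat h$ is a quasi-isometric embedding.
\item If $j\colon\bdry Y'\to\bdry Y''$ satisfies the same hypotheses, then so does $jh$, and $\widehat{jh}$ is a bounded distance from $\hat\jmath\,\hat h$. The assignment $h\mapsto\hat h$ is a functor, once maps a bounded distance apart are identified.
\end{enumerate}
\end{theorem}

\section{Preliminaries on horoballs and heights}\label{sec:prelim}

\subsection{Hyperbolic spaces}
The notation $[y,z]$ always means a geodesic of the cusped space, possibly with endpoints at infinity, and $|y|$ is the distance from $y$ to the basepoint. We freely use the following standard facts \cite[III.H]{BH}. A triangle has a \emph{quasi-centre} $m(w,y,z)$, a point near all three sides, and any two such points are near each other. We have
\[ |m(o,y,z)|\approx(y|z),\qquad (y|a)\approx\min\{|y|,(b|a)\}\ \text{ for $y$ near $[o,b]$}. \]
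A quasi-isometric embedding sends each geodesic within bounded Hausdorff distance of a geodesic, and hence sends quasi-centres near quasi-centres.

We also use the correspondence for hyperbolic spaces. A boundary is \emph{uniformly perfect} if for each of its points $a$ and each $r\in(0,1]$ it has a point $b$ with $\rho(a,b)\asymp r$.

\begin{theorem}[{\cite[Theorems 6.5, 7.4, 8.2]{BS}, \cite[Corollary 3.12]{TV}}]\label{thm:BS}
Let $Y,Y'$ be proper geodesic hyperbolic spaces. A quasi-isometric embedding $F\colon Y\to Y'$ induces a quasisymmetric embedding $\bdry F$, quantitatively. Conversely, suppose that in both spaces every point is near a ray from the basepoint, and that $\bdry Y$ is uniformly perfect. Then every quasisymmetric embedding $\bdry Y\to\bdry Y'$ arises in this way.
\end{theorem}

\subsection{Heights}\label{ssec:heights}
Let $(X,\cP)$ be relatively hyperbolic.

\begin{lemma}\label{lem:metrics}
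On $X$ we have $2\ell\lesssim d\leq d_X$, and $X$ is closed in $Y$. On $H_P$ we have $d\approx d_{H_P}$. In particular $d(x,y)\approx2\ell(x,y)$ for $x,y\in X$ near $P$.
\end{lemma}

\begin{proof}
The distance $d(x,y)$ is the infimum of the total lengths of finite chains from $x$ to $y$ in which each step is measured in $X$ or in one horoball. For $x,y\in X$ we may take all points of the chain in $X$. By (H2) and (H3), a step of length $s$ covers $d_X$-distance at most $C(e^{s/2}-1)$. This function of $s$ is superadditive, so $d_X\leq C(e^{d/2}-1)$. Hence $2\ell\lesssim d$, and $X$ is $d$-complete, so closed.

By (H3) we now have $d_{H_P}\lesssim d$ on $\hat P$. A chain between points of $H_P$ that leaves $H_P$ has a first and a last point in $\hat P$, so the same bound holds on $H_P$. The inequalities $d\leq d_X$ and $d\leq d_{H_P}$ are clear.
\end{proof}

So for points of $X$ the word ``near'' means the same for $d$ as for $d_X$. Also, (H3) holds for $d$, so the $\gamma_x$ are asymptotic uniform quasi-geodesics in $Y$, and $a_P$ is well defined.

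Define the \emph{height} over $P$ by
\[ u_P(y)=\begin{cases} d(y,\hat P)& y\in H_P,\\ -d(y,\hat P)& y\notin H_P.\end{cases} \]
Since $H_P$ is attached only along $\hat P$, this function is $1$-Lipschitz and equals $d(\cdot,X)$ on $H_P$. Thus $Y\setminus X$ is the disjoint union of the open sets $\{u_P>0\}$, and
\begin{equation}\label{eq:disjoint}
u_P+u_Q\leq0\quad\text{for }P\neq Q.
\end{equation}
By (H3), $u_P(\gamma_x(t))\approx t$. Up to sign and bounded error, $u_P$ is a Busemann function:

\begin{lemma}\label{lem:height}
Write $u=u_P$ and $a=a_P$, and let $w,y,z\in Y$.
\begin{enumerate}
\item $u(y)-u(w)\approx2(y|a)_w-d(w,y)$. In particular, if $y$ is near $[w,a]$ then $u(y)\approx u(w)+d(w,y)$.
\item $u(p)\approx\min\{u(y)+d(y,p),\,u(z)+d(z,p)\}$ for $p\in[y,z]$.
\item $d(y,z)\approx2u(m)-u(y)-u(z)$, where $m=m(y,z,a)$.
\item Let $Q\neq P$. Then $a_Q\neq a_P$, and if $y$ and $z$ are each near both $P$ and $Q$ then $y$ is near $z$.
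\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\hat P$. We claim that $d(y,\gamma_x(t))\approx t-u(y)$ for all large $t$. For $y\in H_P$ this follows from (H1) and (H3). For $y\notin H_P$ the distance is the infimum over $q\in\hat P$ of $d(y,q)+d(q,\gamma_x(t))$. The last term is always $\gtrsim t$, and is $\approx t$ for fixed $q$ and large $t$, which proves the claim. Substituting it into $(y|\gamma_x(t))_w$ gives (1).

By (1), $u(y)+d(y,p)\approx u(p)+2(y|a)_p$, and likewise for $z$. Since $\min\{(y|a)_p,(z|a)_p\}\lesssim(y|z)_p=0$, we get (2). For (3), apply (1) to both terms of $d(y,m)+d(z,m)\approx d(y,z)$.

Both parts of (4) follow from \eqref{eq:disjoint}: the height $u_P$ tends to infinity along any ray to $a_P$, and by (2) we have $u_P+u_Q\approx d(y,z)$ at the midpoint of $[y,z]$.
\end{proof}

\begin{lemma}\label{lem:chain}
For $x,y\in X$ there are points $x=p_0,\dots,p_n=y$ of $X$, in order along $[x,y]$, such that $n\leq d(x,y)+1$ and consecutive points are either near each other or near a common peripheral set.
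\end{lemma}

\begin{proof}
If $d(p_{i-1},y)\leq1$, finish with $p_i=y$. Otherwise let $q$ be the point one unit beyond $p_{i-1}$, and let $p_i$ be the first point of $X$ at or after $q$. If $p_i\neq q$ then $u_P(q)>0$ for some $P$, so $u_P(p_i)=0$ and $-1\leq u_P(p_{i-1})\leq 0$.
\end{proof}

\subsection{Maps that scale heights}

\begin{definition}
A quasi-isometric embedding $F\colon Y\to Y'$ \emph{scales heights} if $\bdry F$ sends each $a_P$ to a parabolic point $a_{P'}$, and there are factors $\lambda_P\asymp1$ such that:
\begin{itemize}
\item[(S1)] $u_{P'}(Fy)\approx\lambda_Pu_P(y)$ for $y\in H_P$;
\item[(S2)] $u_Q\lesssim0$ on $F(Y)$ whenever $Q\in\cP'$ is \emph{missed}, that is, not of the form $P'$.
\end{itemize}
\end{definition}

Note that (S1) then also holds for $y$ near $H_P$, that is, when $u_P(y)\gtrsim0$.

\begin{lemma}\label{lem:scale}
Suppose that $F$ scales heights.
\begin{enumerate}
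\item $d(Fy,Fz)\approx\lambda_Pd(y,z)$ for $y,z$ near $H_P$.
\item If $u_P(y)\leq0$ then $d(y,P)\leqi-u_{P'}(Fy)$. Hence $u_P(y)\lesssim0$ implies $u_{P'}(Fy)\lesssim0$, and all of $F(X)$ is near $X'$.
\item If $F'\colon Y'\to Y''$ scales heights, so does $F'F$.
\item If all $P\in\cP$ are unbounded, then any height-scaling map at bounded distance from $F$ on $X$ is at bounded distance from $F$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $m=m(y,z,a_P)$ has $u_P(m)\gtrsim u_P(y)\gtrsim0$. Apply Lemma \ref{lem:height}(3) in both spaces, and (S1) at $y$, $z$ and $m$.

(2) Let $z\in[y,a_P]$ be at distance $-u_P(y)$ from $y$, so that $u_P(z)\approx0$. As $Fz$ is near $[Fy,a_{P'}]$, we have $0\approx u_{P'}(Fz)\approx u_{P'}(Fy)+d(Fy,Fz)$. This gives the first claim, and the others follow using (S1) and (S2).

(3) Condition (S1) holds with factors $\lambda_P\lambda_{P'}$. A peripheral set missed by $F'F$ is either missed by $F'$, or corresponds under $F'$ to one missed by $F$. In the first case use (S2) for $F'$. In the second use (S2) for $F$, and then (2) for $F'$.

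(4) The unbounded set $F(P)$ lies near $P'$, so it determines $P'$ by Lemma \ref{lem:height}(4). The restriction $F|_P$ determines $\lambda_P$ by (1). Bounded changes affect neither. Finally, $F\gamma_x(t)$ is near the point at distance $\lambda_Pt$ along $[Fx,a_{P'}]$.
\end{proof}

\section{Subexponential distortion}\label{sec:subexp}

\subsection{A Morse lemma}\label{ssec:morse}

\begin{proposition}\label{prop:morse}
Let $(X,\cP)$ be relatively hyperbolic and let $\sigma\colon[0,S]\to(X,d_X)$ be subexponentially distorted. If $p\in X$ is near the geodesic $[\sigma(0),\sigma(S)]$ of $Y$, then $p$ is near the image of $\sigma$.
\end{proposition}

\begin{proof}
For $x,y\in X$ put $T(x,y)=[x,y]\cap X$. A point of $X$ which is near $[x,y]$ is near $T(x,y)$. Indeed, suppose that $q\in[x,y]\setminus X$ is near $X$. Its component in $[x,y]\setminus X$ lies in some $H_P$ and has endpoints of height $0$. Since $u_P(q)\approx0$, Lemma \ref{lem:height}(2) puts $q$ near one of these endpoints. As triangles in $Y$ are thin, there is therefore a constant $D$ with
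\begin{equation}\label{eq:rips}
T(x,y)\subset N_D\big(T(x,z)\cup T(z,y)\big)\quad\text{for all }x,y,z\in X,
\end{equation}
where the neighbourhood is taken in the metric $d_X$.

Choose $s$ minimising $d_X(p,\sigma(s))$ up to an error of $1$. By the above, and reversing $\sigma$ if necessary, $p$ is near a point $q\in T(\sigma(s),\sigma(S))$. Let $n=\lfloor S-s\rfloor+1$, and put $x_i=\sigma(s+i)$ for $0\leq i<n$ and $x_n=\sigma(S)$.

Cut this sequence at the indices $1,3,7,\dots$ below $n$. Block number $k\geq0$ then starts at index $2^k-1$ and has at most $2^k$ steps. Starting from $q$, apply \eqref{eq:rips} at each cut in turn, and stop on landing in the set $T(\cdot,\cdot)$ of a single block. If this is block $k$, we have made at most $k+1$ moves. Halving the block at most $k$ times, and applying \eqref{eq:rips} each time, we reach a point of $T(x_i,x_{i+1})$ with $2^k-1\leq i<n$. This point is near $x_i$, so
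\[ d_X(p,x_i)\lesssim2kD\leq2D\log_2(i+1). \]
By the choice of $s$,
\[ \tau(i)\leq d_X(x_0,x_i)\leq2d_X(p,x_i)+1\lesssim4D\log_2(i+1). \]
Since $\tau(i)/\log i\to\infty$, the index $i$ is bounded, and hence so is $d_X(p,x_i)$.
\end{proof}

\subsection{Pulling back peripheral sets}
The rest of this section concerns Theorem \ref{thm:trunc} only. As in \cite{MS}, we recognise relative hyperbolicity by a criterion of Dru\c tu.

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{Dr}}]\label{thm:drutu}
Let $X$ be a Cayley graph of an infinite finitely generated group $G$. Let $\cA$ be a collection of subsets of $X$, none of them coarsely dense, with the following properties.
\begin{enumerate}
\item For each $K$, the sets $N_K(A)\cap N_K(B)$ with $A\neq B$ in $\cA$ have uniformly bounded diameter.
\item If $x$ and $y$ are within $d_X(x,y)/3$ of $A\in\cA$, then every geodesic from $x$ to $y$ passes near $A$.
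\item For each $c$ there are $K,K'$ such that in any triangle with continuous $(1,c)$-quasi-geodesic sides, all three sides meet either a ball of radius $K$ or a set $N_K(A)$ with $A\in\cA$. In the latter case, the two sides leaving any vertex first meet $N_K(A)$ at points less than $K'$ apart.
\end{enumerate}
Then $G$ is hyperbolic relative to finitely many finitely generated subgroups, each lying in a bounded neighbourhood of a member of $\cA$.
\end{theorem}

\begin{proposition}\label{prop:pullback}
Let $f$ be a subexponentially distorted map from a geodesic space $X$ to a relatively hyperbolic space $(X',\cP')$. For all large $R$, the non-empty sets $A_Q=f^{-1}(N_R(Q))$, $Q\in\cP'$, have properties (1)--(3).
\end{proposition}

\begin{proof}
Fix $Q$ and write $A=A_Q$. For $x\in X$, let $\pi(x)\in Q$ be near the point at distance $-u_Q(fx)$ along $[fx,a_Q]$. Say that $x,y$ \emph{cross} $Q$ if $u_Q\geq0$ somewhere on $[fx,fy]$. By Lemma \ref{lem:height}(2,3), the maximum of $u_Q$ on $[fx,fy]$ is, up to bounded error, the height of $m(fx,fy,a_Q)$, which is where the rays from $fx$ and $fy$ to $a_Q$ merge. So if $x,y$ cross $Q$ then $\pi(x)$ is near $[fx,fy]$, and otherwise $\pi(x)$ is near $\pi(y)$. By Proposition \ref{prop:morse}, for all large $R$:
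\begin{itemize}
\item[(a)] if $x,y$ cross $Q$, then every geodesic of $X$ from $x$ to $y$ has a point $z$ with $d_{X'}(fz,\pi(x))\leq R$. In particular $z\in A$.
\end{itemize}

Fix such an $R$, and suppose that $A\neq\emptyset$. If $y$ is near $A$ then $fy$ is near $\pi(y)$, so $\pi(x)$ is near $[fx,fy]$ whether or not $x,y$ cross $Q$. Moreover there is a point $g(x)\in A$ whose image is near $\pi(x)$: pick $y\in A$, and take $z$ from (a) if $x,y$ cross $Q$, and $y$ otherwise. Proposition \ref{prop:morse} now gives, with bounds depending on $c$:
\begin{itemize}
\item[(b)] if $x,y$ cross $Q$ or $y$ is near $A$, then every $(1,c)$-quasi-geodesic from $x$ to $y$ passes near $g(x)$.
\end{itemize}

Property (1) follows from Lemma \ref{lem:height}(4). Property (2) follows from (a) if $x,y$ cross $Q$. If they do not, then $g(x)$ is near $g(y)$. By (b) we have $d_X(x,g(x))\lesssim d_X(x,A)$, and likewise for $y$. Hence $d_X(x,y)\lesssim\frac23d_X(x,y)$, so $d_X(x,y)$ is bounded and $x$ itself is near $A$.

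For (3), let $x_1,x_2,x_3$ be the vertices and let $m=m(fx_1,fx_2,fx_3)$. If $m$ is near $X'$, then the images of all three sides pass near $m$ by Proposition \ref{prop:morse}, so the sides meet a ball of bounded radius. Otherwise $m$ has large height over some $Q$, and each pair of vertices crosses $Q$. By (a) and (b) we can choose $K$ so that both sides leaving $x_i$ pass within $K$ of $g(x_i)$, for each $i$. Let $e$ be the first point of $N_K(A)$ on such a side. The side passes near $g(x_i)$ at or after $e$. By (b) for its initial segment, it also does so at or before $e$. As it is a quasi-geodesic, $e$ is near $g(x_i)$, which proves (3).
\end{proof}

\subsection{Truncated hyperbolic spaces}
Let $X'\subset\HH^n$ be a truncated space. Nearest point projection to a horoball is $1$-Lipschitz, so $d_{X'}$ restricts to the Euclidean metric on each boundary horosphere. The distance formula in the upper half-space then gives (H1)--(H3). So $X'$ is hyperbolic relative to these horospheres, with cusped space $\HH^n$.

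\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Clearly (2) implies (3). Assume (3), and take the sets $A_Q$ of Proposition \ref{prop:pullback}. A finitely generated subgroup in a bounded neighbourhood of $A_Q$ has a coarsely Lipschitz map to $Q\cong\R^{n-1}$ under which preimages of unit balls have bounded size. So it has polynomial growth, and is virtually nilpotent by Gromov's theorem \cite{Gr}. If $G$ is finite or some $A_Q$ is coarsely dense, then $G$ is virtually nilpotent, and is hyperbolic relative to itself. Otherwise Theorem \ref{thm:drutu} gives (1).

Assume (1). Discard the finite peripheral subgroups, and let $Y$ be an equivariant cusped space over a Cayley graph $X$. Peripheral subgroups are undistorted \cite{Os}, and balls of radius $r\geq1$ in a virtually nilpotent group have size $\asymp r^k$ for some $k$ \cite{Ba}. So the peripheral cosets are uniformly doubling for $d_X$.

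As in \cite{DY}, it follows that there is $r$ such that, for each $R$, every $R$-ball in $Y$ is covered by boundedly many $r$-balls. For balls meeting $X$ this holds by properness and cocompactness. Any other ball lies in one horoball, with centre near some $\gamma_x(s)$. By (H3) its points are near points $\gamma_y(t)$ with $|t-s|\lesssim R$ and $\ell(x,y)\lesssim s+R$. Changing $t$ by at most $1$ and $y$ by at most $e^{s-R}$ moves such a point by an amount bounded independently of $R$, so doubling gives the cover.

This covering property for one $R>r$ is the hypothesis of the embedding theorem \cite[Theorem 1.1]{BS} for geodesic hyperbolic spaces. That theorem provides $F\colon Y\to\HH^n$ and $\lambda>0$ with $d(Fy,Fz)\approx\lambda d(y,z)$. Let $\beta_P$ be the Busemann function of $\HH^n$ at $\bdry F(a_P)$, increasing towards that point and normalised by $\beta_P(Fo)=\lambda u_P(o)$. Both $\beta_P$ and $u_P$ satisfy the formula of Lemma \ref{lem:height}(1), so $\beta_P\circ F\approx\lambda u_P$.

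For $P\neq Q$, the function $\beta_P+\beta_Q$ attains its maximum on the geodesic joining the two centres, which lies near $F(Y)$. By \eqref{eq:disjoint} there is thus $K$ with $\beta_P+\beta_Q<2K$ for all $P\neq Q$. The horoballs $\{\beta_P>K\}$ are therefore disjoint. Deleting them leaves a truncated space with heights $\beta_P-K$, and $F$ scales heights. Now Proposition \ref{prop:restrict} gives (2).
\end{proof}

\section{Extending maps to the boundary}\label{sec:out}

This section proves Theorem \ref{thm:out}.

\subsection{From the space to the cusped space}

\begin{proposition}\label{prop:extend}
A map $f$ as in Theorem \ref{thm:out} extends to a quasi-isometric embedding $F=f_\Cusp$ which scales heights, with the factors $\lambda_P$ of Definition \ref{def:snow}.
\end{proposition}

\begin{proof}
As $P$ is unbounded, \eqref{eq:poly} gives $\alpha\leq\lambda_P\leq1$. The map $P\mapsto P'$ is injective: if $P_1'=P_2'$, then Definition \ref{def:snow}(2) puts $P_1\cup P_2$ near one peripheral set, which equals both $P_1$ and $P_2$ by Lemma \ref{lem:height}(4).

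For $x\in\hat P$ choose $x'\in\hat{P'}$ near $fx$. The right side of (H3) is homogeneous in $(\ell,s,t)$, so the rule
\[ \gamma_x(t)\mapsto\gamma_{x'}(\lambda_Pt) \]
multiplies distances by $\lambda_P$ up to bounded error. Using (H1), extend $f$ to a map $F$ which follows this rule up to bounded error and sends $H_P\setminus X$ into $H_{P'}$. Then (S1) and (S2) hold, $F\gamma_x$ tends to $a_{P'}$, and $d(Fy,Fz)\approx\lambda_Pd(y,z)$ on $H_P$. It remains to show that $d(Fy,Fz)\qi d(y,z)$ in general.

First let $x,y\in X$. Along the chain given by Lemma \ref{lem:chain} for $[x,y]$ we have $d(fp_{i-1},fp_i)\lesssim d(p_{i-1},p_i)$. Summing gives $d(fx,fy)\leqi d(x,y)$.

For the reverse bound, take instead the chain $p_0,\dots,p_n$ for $[fx,fy]$. Apply Proposition \ref{prop:morse} to the image of a geodesic of $X$ from $x$ to $y$. This gives $x=x_0,\dots,x_n=y$ in $X$ with $fx_i$ near $p_i$. By \eqref{eq:poly} and Definition \ref{def:snow}(2), the points $x_{i-1},x_i$ are near each other or near a common peripheral set. In either case Lemma \ref{lem:metrics} and \eqref{eq:poly} give
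\[ \alpha\,d(x_{i-1},x_i)\approx2\alpha\,\ell(x_{i-1},x_i)\lesssim2\ell(fx_{i-1},fx_i)\lesssim d(p_{i-1},p_i). \]
Since $n\leq d(fx,fy)+1$, summing gives $d(x,y)\leqi d(fx,fy)$.

Finally, let $y,z\in Y$ not lie in a common horoball. Put $\bar y=y$ if $y\in X$. Otherwise let $\bar y$ be the initial point of a ray $\gamma_x$ of its horoball passing near $y$. Define $\bar z$ in the same way. The geodesic $[y,z]$ meets $X$, so $d(y,z)\geq d(y,X)+d(z,X)$. By the triangle inequality,
\[ d(y,z)\qi d(y,X)+d(z,X)+d(\bar y,\bar z). \]
As $P\mapsto P'$ is injective, $[Fy,Fz]$ meets $X'$, and in the same way
\[ d(Fy,Fz)\qi d(Fy,X')+d(Fz,X')+d(f\bar y,f\bar z). \]
The right sides are comparable term by term.
\end{proof}

\subsection{From the cusped space to the boundary}
Put $v_P(y)=|y|-d(o,P)$. Lemma \ref{lem:height}(1) with $w=o$ reads
\begin{equation}\label{eq:uv}
u_P(y)+v_P(y)\approx2\big((y|a_P)-d(o,P)\big).
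\end{equation}
In particular $u_P\approx v_P$ near $[o,a_P]$. The next lemma translates Definition \ref{def:shadow}(4): its hypothesis places $m(o,b,c)$ near $H_P$, its conclusion says that $v_P$ is scaled there, and scaling $v_P$ is the same as scaling $u_P$.

\begin{lemma}\label{lem:dict}\leavevmode
\begin{enumerate}
\item If $0<\rho(b,c)\leq\rho(a_P,b)$ and $m=m(o,b,c)$, then
\[ \frac{\rho(b,c)}{r_P}\asymp e^{-\eps v_P(m)}\qquad\text{and}\qquad\frac{\rho(a_P,b)^2}{r_P\,\rho(b,c)}\asymp e^{-\eps u_P(m)}. \]
\item Let $F\colon Y\to Y'$ be a quasi-isometric embedding with $\bdry F(a_P)=a_{P'}$, and let $\lambda\asymp1$. Then $u_{P'}\circ F\approx\lambda u_P$ on $H_P$ if and only if $v_{P'}\circ F\approx\lambda v_P$ on $H_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|m|\approx(b|c)\gtrsim(a_P|b)$. As $m$ is near $[o,b]$, it follows that $(m|a_P)\approx(a_P|b)$. Now use \eqref{eq:uv}.

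(2) Either relation persists near $H_P$. For $y\in H_P$, the point $m=m(o,y,a_P)$ is near $[y,a_P]$, and so near $H_P$. By \eqref{eq:uv},
\[ u_P(y)+v_P(y)\approx2v_P(m)\approx2u_P(m), \]
and the same holds for $P'$, $Fy$ and $Fm$. So either relation, used at $m$, gives $(u_{P'}+v_{P'})(Fy)\approx\lambda(u_P+v_P)(y)$. Subtracting that relation at $y$ leaves the other one.
\end{proof}

\begin{proposition}\label{prop:shadow}
If $F$ scales heights, then $h=\bdry F$ is a shadow-respecting quasisymmetric embedding, with $\mu_P=\lambda_P\eps'/\eps$.
\end{proposition}

\begin{proof}
The map $h$ is quasisymmetric by Theorem \ref{thm:BS}. We check the conditions of Definition \ref{def:shadow}.

For (1) and (2) we may assume $b\neq a_P$. Let $m=m(o,b,a_P)$. Lemma \ref{lem:dict}(1) with $c=a_P$, and its counterpart in $Y'$, give
\[ \rho(a_P,b)/r_P\asymp e^{-\eps u_P(m)},\qquad\rho'(a_{P'},hb)/r_{P'}\asymp e^{-\eps'u_{P'}(Fm)}. \]
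So (1) follows from (S1), and (2) from Lemma \ref{lem:scale}(2).

If $Q$ is missed, then $u_Q\lesssim0$ along $[o',hb]$, because this ray lies near $F(Y)$. Hence $hb\neq a_Q$, and the same formula at $m(o',hb,a_Q)$ gives (3).

In (4) we may assume $b\neq c$. By Lemma \ref{lem:dict}(1), the point $m=m(o,b,c)$ has $u_P(m)\gtrsim0$. So $v_{P'}(Fm)\approx\lambda_Pv_P(m)$ by Lemma \ref{lem:dict}(2). Since $|m|\approx(b|c)$ and $|Fm|\approx(hb|hc)$, exponentiating gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
Part (1) is Propositions \ref{prop:extend} and \ref{prop:shadow}. If $f$ is a quasi-isometric embedding then every $\lambda_P$ equals $1$, which gives (2).

For (3), the estimate \eqref{eq:poly} and the three conditions of Definition \ref{def:snow} pass directly to compositions. The maps $(gf)_\Cusp$ and $g_\Cusp f_\Cusp$ agree on $X$ and scale heights, by Lemma \ref{lem:scale}(3). So they are a bounded distance apart by Lemma \ref{lem:scale}(4), and have the same boundary map. Likewise the extension of the identity of $X$ is a bounded distance from the identity of $Y$.
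\end{proof}

\section{Recovering a map from its boundary values}\label{sec:in}

We now reverse the two steps of Section \ref{sec:out} to prove Theorem \ref{thm:in}.

\subsection{From the boundary to the cusped space}

\begin{proposition}\label{prop:converse}
Let $(X,\cP)$ be visually complete, and let $F\colon Y\to Y'$ be a quasi-isometric embedding such that $h=\bdry F$ is shadow-respecting. Then $F$ scales heights, with $\lambda_P=\mu_P\eps/\eps'$.
\end{proposition}

\begin{proof}
Any $y\in Y$ is near some $m(o,b,c)$ with $b\neq c$ in $\bdry Y$, and then $Fy$ is near $[o',hb]$. For a missed $Q$, \eqref{eq:uv} and Definition \ref{def:shadow}(3) give
\[ u_Q(Fy)\approx2(Fy|a_Q)-|Fy|-d(o',Q)\lesssim(hb|a_Q)-d(o',Q)\lesssim0. \]
This is (S2).

Now fix $P$ and write $a=a_P$. We can arrange that $0<\rho(b,c)\leq\rho(a,b)$. To do so, label $b,c$ so that $\rho(a,c)\leq\rho(a,b)$, whence $\rho(b,c)\leq2\rho(a,b)$. If $\rho(b,c)>\rho(a,b)$ then $(b|c)\approx(b|a)$, so $y$ is near $m(o,b,a)$ and we replace $c$ by $a$.

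By Lemma \ref{lem:dict}(1) there is a uniform $K>0$ such that $u_P(y)\geq K$ implies $\rho(a,b)^2/r_P\leq\rho(b,c)$, and therefore also $\rho(a,b)\leq r_P$. For such $y$ Definition \ref{def:shadow}(4) applies, and taking logarithms gives
\[ |v_{P'}(Fy)-\lambda_Pv_P(y)|\leq C(1+\lambda_P). \]
As $y$ tends to $a$ along $[o,a]$, we see that $|Fy|/|y|\to\lambda_P$. Since $F$ is a quasi-isometric embedding, $\lambda_P\asymp1$, and the error above is uniform. Every point of $H_P$ is near a point of height at least $K$. So $v_{P'}\circ F\approx\lambda_Pv_P$ on $H_P$, and Lemma \ref{lem:dict}(2) gives (S1).
\end{proof}

\subsection{From the cusped space to the space}

\begin{proposition}\label{prop:restrict}
Suppose that $F\colon Y\to Y'$ scales heights and that every $P\in\cP$ is unbounded. Then $F|_X$ is a bounded distance from a snowflake on peripherals $f\colon X\to X'$. If every $\lambda_P$ equals $1$, then $f$ is a quasi-isometric embedding.
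\end{proposition}

\begin{proof}
By Lemma \ref{lem:scale}(2) we can choose $fx\in X'$ near $Fx$. The map $f$ sends near points to near points and $X$ is geodesic, so $f$ is coarsely Lipschitz for $d_X$ and $d_{X'}$.

We check the conditions of Definition \ref{def:snow}. Condition (1) follows from (S1). Lemmas \ref{lem:metrics} and \ref{lem:scale}(1) give
\begin{equation}\label{eq:snow}
\ell(fx,fy)\approx\lambda_P\,\ell(x,y)\quad\text{for }x,y\in X\text{ near }P.
\end{equation}
As $P$ is unbounded and $f$ is coarsely Lipschitz, $\lambda_P\leq1$, and (3) holds. For (2), suppose that $fx$ and $fy$ are near $Q$. If $Q=P'$, then $x$ and $y$ are near $P$ by Lemma \ref{lem:scale}(2). If $Q$ is missed, consider the midpoint of $[fx,fy]$. It is near $F(Y)$, and its height over $Q$ is $\approx d(fx,fy)/2$ by Lemma \ref{lem:height}(2). So $x$ is near $y$, by (S2).

It remains to bound the distortion. Let $\alpha=\min\{1,\inf_P\lambda_P\}>0$. Given $x,y\in X$, take the chain $p_0,\dots,p_n$ of Lemma \ref{lem:chain}. Since $p_{i-1}$ lies on $[x,p_i]$, the point $fp_{i-1}$ is near $[fx,fp_i]$. By Proposition \ref{prop:morse} it is also near a geodesic of $X'$ from $fx$ to $fp_i$. Hence
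\[ d_{X'}(fp_{i-1},fp_i)\lesssim d_{X'}(fx,fp_i)-d_{X'}(fx,fp_{i-1}). \]
By \eqref{eq:snow}, each step satisfies $d_X(p_{i-1},p_i)^\alpha\leqi d_{X'}(fp_{i-1},fp_i)$. The sum telescopes:
\[ d_X(x,y)^\alpha\leq\sum_{i=1}^nd_X(p_{i-1},p_i)^\alpha\leq C\,d_{X'}(fx,fy)+Cn. \]
Finally $n\leq d(x,y)+1\leqi d(fx,fy)\leq d_{X'}(fx,fy)$. So $d_X(x,y)^\alpha\leqi d_{X'}(fx,fy)$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:in}]
We first draw two consequences of visual completeness. Let $a\in\bdry Y$ and $t\geq0$. The point $y$ at distance $t$ along $[o,a]$ is near some $m(o,b,c)$. Then $(a|b),(a|c)\gtrsim t\approx(b|c)$, so after relabelling $(a|b)\approx t$. Thus $\bdry Y$ is uniformly perfect.

Now take $a=a_P$ and $t$ large. Along $[o,b]$ the height $u_P$ starts non-positive, is $\approx t-d(o,P)$ near $y$, and tends to $-\infty$ by \eqref{eq:uv}. Being $1$-Lipschitz, it has two zeros at distance $\gtrsim2(t-d(o,P))$ from each other. Thus every $P\in\cP$ is unbounded. The same holds for $X'$.

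By Theorem \ref{thm:BS}, $h=\bdry F$ for a quasi-isometric embedding $F$, which scales heights by Proposition \ref{prop:converse}. Let $\hat h$ be the map given by Proposition \ref{prop:restrict}. By Proposition \ref{prop:extend} and Lemma \ref{lem:scale}(4), $\hat h_\Cusp$ is a bounded distance from $F$, so $\bdry\hat h_\Cusp=h$. Any quasi-isometric embedding inducing $h$ sends $m(o,b,c)$ near $m(o',hb,hc)$, and these points $m(o,b,c)$ are coarsely dense. With Lemma \ref{lem:metrics}, this gives the uniqueness in (1).

If $h$ asymptotically $\frac{\eps'}{\eps}$-snowflakes then every $\lambda_P$ equals $1$, and Proposition \ref{prop:restrict} gives (2).

For (3), Theorem \ref{thm:out} shows that $\hat\jmath\,\hat h$ is a snowflake on peripherals inducing $jh$, and hence that $jh$ is shadow-respecting. By uniqueness, $\widehat{jh}$ is a bounded distance from $\hat\jmath\,\hat h$. In the same way the identity of $\bdry Y$ corresponds to the identity of $X$.
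\end{proof}

\end{document}
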